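\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Positive relations and Dehn surgery]{Positive relations, left-orderability and Dehn surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clay and Watson gave a criterion, in terms of the signs of two peripheral elements, for a Dehn filling to have non-left-orderable fundamental group. They applied it to large surgeries on torus knots and on two families of twisted torus knots. We derive both the criterion and the applications from one observation: two elements of a left-ordered group that satisfy a positive relation have opposite signs. The proofs use no convex subgroups, no action on the line and no explicit relator for the knot group, and a single argument treats all of the knots. It covers every 1-bridge braid, and a short supplement recovers Nie's bound $2g-1$ for these knots.
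\end{abstract}

\maketitle

\section{Introduction}

This note gives short proofs of the results of Clay and Watson \cite{CW} on Dehn surgeries whose fundamental groups cannot be left-ordered. We start with the terminology.

\begin{definition}
A left-ordering of a group is a strict total order on its elements that is preserved by left multiplication. A group is left-orderable if it is non-trivial and has a left-ordering. The sign $\sgn(g)$ of an element is $1$, $0$ or $-1$ according as $g>1$, $g=1$ or $g<1$.
\end{definition}

A product of positive elements is positive, and a product of negative elements is negative. In particular, a left-ordered group is torsion-free. The reverse of a left-ordering is again a left-ordering.

Let $M$ be a compact, connected, orientable 3-manifold with torus boundary, and let $\mu,\lambda$ be a basis of $\pi_1(\partial M)$. The Dehn filling $M(\frac pq)$ has fundamental group $\pi_1(M)/\langle\langle\mu^p\lambda^q\rangle\rangle$. When $M$ is the exterior of a knot $K$ in $S^3$, we take $\mu$ to be a meridian and $\lambda$ the Seifert longitude, and write $S^3_{p/q}(K)$ for the filling. Denominators of slopes are always positive.

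The main result of \cite{CW} is the following criterion. We prove its general form, for arbitrary $M$ with incompressible boundary, as Theorem \ref{thm:criterion}.

\begin{theorem}[\bf Clay--Watson; see Corollary \ref{cor:interval}]\label{thm:intro-criterion}
Let $K$ be a non-trivial knot in $S^3$. Suppose that $\mu^{p_1}\lambda^{q_1}$ is positive in each left-ordering of the knot group in which $\mu^{p_0}\lambda^{q_0}$ is positive. Then $\pi_1(S^3_r(K))$ is not left-orderable for any rational $r$ with $\frac{p_0}{q_0}<r<\frac{p_1}{q_1}$.
\end{theorem}

For the applications, let $T^m_{3,q}$ be the knot obtained from the positive torus knot $T_{3,q}$ by adding $m$ positive full twists to two adjacent strands.

\begin{theorem}[\bf Clay--Watson; see Section \ref{sub:examples}]\label{thm:intro-examples}
The group $\pi_1(S^3_r(K))$ is not left-orderable in each of the following cases:
\begin{enumerate}
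\item $K$ is the torus knot $T_{p,q}$ with $p,q\ge2$, and $r\ge pq-1$;
\item $K$ is the $(-2,3,5+2m)$-pretzel knot $T^m_{3,5}$ with $m\ge0$, and $r>15+2m$;
\item $K=T^1_{3,q}$ with $q=3k+2$ and $k\ge0$, and $r>3q+2$.
\end{enumerate}
\end{theorem}

Both theorems come from a positive relation between two elements, which forces those elements to have opposite signs. For Theorem \ref{thm:intro-criterion} the relation holds between the two given peripheral elements. For Theorem \ref{thm:intro-examples} it is the surgery relation, which becomes a positive relation between two generators after one substitution. It then follows at once that all meridians have the same sign in the surgered group, and a positive diagram of the knot shows that this is impossible for large $r$.

\subsection{Background and earlier proofs}
Interest in these results comes from the conjecture of Boyer, Gordon and Watson \cite{BGW} that an irreducible rational homology sphere is an L-space exactly when its fundamental group is not left-orderable. The knots in Theorem \ref{thm:intro-examples} are L-space knots, so the conjecture predicts non-left-orderability for all $r\ge 2g(K)-1$.

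In \cite{CW} the criterion is proved by studying convex subgroups of $\bZ^2$, a viewpoint later developed into the theory of order-detected slopes \cite{BC}. We keep the lexicographic ordering used in \cite{CW} and replace the rest of the argument by one identity.

Theorem \ref{thm:intro-examples} is proved in \cite{CW} by computing a presentation of the knot group and then running a separate case analysis for each family. Nakae \cite{Nakae}, Ichihara and Temma \cite{IT}, Christianson, Goluboff, Hamann and Varadaraj \cite{CGHV} and Liang \cite{Liang} treated these and further knots by a shorter method. The bound $2g(K)-1$ was reached by Nie \cite{Nie18} for the pretzel knots, by Tran \cite{Tran} for the knots $T^m_{3,3k+2}$, and by Nie for 1-bridge braids \cite{Nie20} and then for all $(1,1)$ L-space knots \cite{Nie21}.

The shortest earlier proofs that we know are those of \cite{IT,CGHV}, and they have three steps. One first computes a one-relator presentation in which a longitude is a positive word. Next one passes to an action on $\bR$ without global fixed points, and shows that the meridian has no fixed point. Finally one manipulates the relator to control the other generator. The last two steps are formalized in Nie's property (D) \cite{Nie20}.

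From these papers we take two ideas: to write a longitude as a positive word, and to show that all meridians have one sign. The simplification lies in how they are carried out. Lemma \ref{lem:conjugates} replaces the dynamical step by a few lines of algebra; we have not seen this argument elsewhere. Proposition \ref{prop:longitude} reads the positive word directly from a braid, so no relator has to be found or manipulated. Our last step uses the standard Wirtinger formula for the longitude of a positive diagram. This use of it, and the refinement in Section \ref{sub:sharp}, are found in work of Clay, Lu and Staruch \cite[Section 3]{CLS}.

None of the statements about surgery below is new. Our proof of Theorem \ref{thm:intro-examples} takes place in the surgered group, so it bypasses the intermediate propositions of \cite{CW} about orderings of the knot groups and does not reprove them.

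\subsection{Organization}
Section \ref{sec:criteria} proves the criterion and the lemma on signs of conjugates. Section \ref{sec:torus} describes the knots and their longitudes. Section \ref{sec:examples} combines the lemma with this description to prove Theorem \ref{thm:intro-examples}, and then improves the bounds.

\section{Obstructing left-orderability with positive relations}\label{sec:criteria}

Here is the criterion in its general form.

\begin{theorem}\label{thm:criterion}
Let $M$ be a compact, connected, orientable 3-manifold with incompressible torus boundary, and let $\frac{p_0}{q_0}<\frac pq<\frac{p_1}{q_1}$. Suppose that $\pi_1(M(\frac pq))$ is left-orderable and that $\pi_1(\partial M)$ has non-trivial image in it. Then $\mu^{p_0}\lambda^{q_0}$ and $\mu^{p_1}\lambda^{q_1}$ have opposite signs in some left-ordering of $\pi_1(M)$.
\end{theorem}

The version for knots follows directly.

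\begin{corollary}\label{cor:interval}
Let $M$ be the exterior of a non-trivial knot in $S^3$, and let $\frac{p_0}{q_0}<r<\frac{p_1}{q_1}$. If $\pi_1(M(r))$ is left-orderable, then some left-ordering of $\pi_1(M)$ satisfies $\mu^{p_0}\lambda^{q_0}>1>\mu^{p_1}\lambda^{q_1}$.
\end{corollary}

\begin{proof}
The group $\pi_1(M(r))$ is non-trivial and is normally generated by $\mu$, so $\mu$ has non-trivial image. Take the ordering given by Theorem \ref{thm:criterion}, or its reverse.
\end{proof}

\subsection{The proof of Theorem \ref{thm:criterion}}
A \emph{positive word} in $g$ and $h$ is a word in which $g^{-1}$ and $h^{-1}$ do not occur. A \emph{positive relation} between $g$ and $h$ is an equation $W=1$, where $W$ is a positive word in which both letters occur.

\begin{lemma}\label{lem:opposite}
Let $g$ and $h$ be elements of a left-ordered group, not both trivial, that satisfy a positive relation. Then one of them is positive and the other is negative.
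\end{lemma}

\begin{proof}
If $g,h\ge1$ then $W>1$, and if $g,h\le1$ then $W<1$.
\end{proof}

The conclusion of Theorem \ref{thm:criterion} includes the left-orderability of $\pi_1(M)$. For this we quote, as \cite{CW} does, the theorem of Boyer, Rolfsen and Wiest \cite[Theorem 1.1]{BRW}: a compact, connected, orientable, irreducible 3-manifold with positive first Betti number has left-orderable fundamental group. The torus boundary gives $b_1(M)>0$, so this applies if $M$ is irreducible.\footnote{Otherwise write $M=M_0\#N$ with $M_0$ irreducible and $N$ closed. Then $\pi_1(M_0)$ has a left-ordering by \cite{BRW}, and $\pi_1(N)$ has one because it is a free factor of $\pi_1(M(\frac pq))$. A free product of left-ordered groups has a left-ordering (see \cite{DS}), so $\pi_1(M)$ is left-orderable in this case too.}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Put $\alpha_i=\mu^{p_i}\lambda^{q_i}$, and let $\phi\colon\pi_1(M)\to H=\pi_1(M(\frac pq))$ be the quotient map. Fix left-orderings of both groups. The exponents on the left of the identity
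\[
\alpha_0^{\,p_1q-pq_1}\,\alpha_1^{\,pq_0-p_0q}=(\mu^p\lambda^q)^{p_1q_0-p_0q_1}
\]
are positive, so $\phi(\alpha_0)$ and $\phi(\alpha_1)$ satisfy a positive relation. They are not both trivial, because $\langle\alpha_0,\alpha_1\rangle$ has finite index in $\pi_1(\partial M)$ and $H$ is torsion-free. By Lemma \ref{lem:opposite} they have opposite signs. Now order $\pi_1(M)$ through the embedding $g\mapsto(\phi(g),g)$ into the lexicographically ordered group $H\times\pi_1(M)$. In this ordering $\alpha_i$ has the sign of $\phi(\alpha_i)$.
\end{proof}

\subsection{The signs of conjugates}
When the two elements of Lemma \ref{lem:opposite} generate the group, each determines the signs of all conjugates of the other. This is the key to the applications.

\begin{lemma}\label{lem:conjugates}
Let $H$ be a non-trivial left-ordered group generated by $x$ and $w$. Suppose that $W=x^e$, where $e\in\bZ$ and $W$ is a positive word in $x$ and $w$ in which $w$ occurs. Then the conjugates of $x$ are all positive or all negative.
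\end{lemma}

\begin{proof}
Define $h$ by $w=x^{|e|+1}h$, so that $x$ and $h$ generate $H$. After this substitution $W$ is a positive word in $x$ and $h$ that involves $h$ and begins with $x^{|e|+1}$. Thus $x^{-e}W=1$ is a positive relation between $x$ and $h$. For each $g\in H$ the same relation holds between $g^{-1}xg$ and $g^{-1}hg$, so by Lemma \ref{lem:opposite}
\[
\sgn(g^{-1}xg)=-\sgn(g^{-1}hg)\ne0 .
\]
The left side is unchanged when $g$ is replaced by $xg$, and the right side is unchanged when $g$ is replaced by $hg$. Since $x$ and $h$ generate $H$, the common value does not depend on $g$.
\end{proof}

\section{Torus knots and twisted torus knots}\label{sec:torus}

\subsection{Conventions for braids and knot groups}
In the braid group on $p$ strands put
\[
\delta=\sigma_1\sigma_2\cdots\sigma_{p-1},\qquad \varepsilon=\sigma_2\cdots\sigma_{p-1}.
\]
Let $p,q\ge2$ and $n\ge0$, with $n=0$ if $p=2$. Whenever the closure of $\varepsilon^n\delta^q$ is a knot, we denote it by $K(p,q,n)$. Its closed braid diagram is positive and has
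\[
c=(p-1)q+(p-2)n
\]
crossings. The knots of Theorem \ref{thm:intro-examples} are
\[
T_{p,q}=K(p,q,0)\qquad\text{and}\qquad T^m_{3,q}=K(3,q,2m).
\]

Braids run from top to bottom, and at $\sigma_i$ the strand in position $i$ passes under the strand in position $i+1$. We identify each arc of the diagram with its Wirtinger generator. We use the following standard facts about the Wirtinger presentation of a positive closed braid (see \cite[Chapter 3]{BZH}).

\begin{itemize}
\item[(W1)] The arcs are all conjugate, and the arcs $x_1,\dots,x_p$ at the top of the braid generate the knot group. On passing under an arc $z$, the arc $y$ becomes $z^{-1}yz$.
\item[(W2)] Travel once round the knot, starting on an arc $y$, and let $\ell_y$ be the product, in order, of the $c$ arcs that one passes under. Then the pair $(y,\ell_y)$ is conjugate to the pair $(\mu,\mu^c\lambda)$.
\end{itemize}

\subsection{A longitude as a positive word}
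Put $x=x_1$ and $w=x_2\cdots x_p$.

\begin{proposition}\label{prop:longitude}
The group of $K(p,q,n)$ is generated by $x$ and $w$. Moreover $x^{q+n}\ell_x$ is a product, in some order, of $q$ factors $xw$ and $n$ factors $w$.
\end{proposition}

\begin{proof}
A crossing replaces two adjacent arcs $y,z$ by $z,z^{-1}yz$, and so preserves their product. Hence the product of all $p$ arcs is $xw$ at every level of the braid, and the product of the last $p-1$ arcs is $w$ at every level of $\varepsilon^n$.

Call each of the $q+n$ factors $\delta$ and $\varepsilon$ a \emph{block}. In a block, the leftmost strand involved passes under all the strands to its right, and there are no other crossings. If this strand enters as the arc $y$, it therefore passes under arcs whose product is $y^{-1}d$, where $d=xw$ for a block $\delta$ and $d=w$ for a block $\varepsilon$.

Travel round the knot from $x$. We traverse the under-strand of each block exactly once; let $d_1,\dots,d_{q+n}$ be the corresponding elements $d$, in order. Let $g_j$ be the product of the arcs passed under along the first $j$ of these under-strands, with $g_0=1$. By (W1) we are then on the arc $y=g_j^{-1}xg_j$, so
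\[
g_{j+1}=g_jy^{-1}d_{j+1}=x^{-1}g_jd_{j+1}.
\]
Thus $g_j=x^{-j}d_1\cdots d_j$, and $j=q+n$ gives the formula for $\ell_x$. Finally, each $x_i$ is one of the arcs $g_j^{-1}xg_j$, and so lies in $\langle x,w\rangle$.
\end{proof}

For example, for $T^m_{3,q}$ with $q=3k+2$ and $\mu=x$, the proof gives
\[
\mu^{3q+4m}\lambda=(xw)^{k+1}w^m(xw)^{k+1}w^m(xw)^k .
\]
We will not need the order of the factors.

\section{Applications to surgery}\label{sec:examples}

\subsection{Large surgeries}
All of the knots are handled at once.

\begin{theorem}\label{thm:large}
If $K=K(p,q,n)$ and $r\ge c$, then $\pi_1(S^3_r(K))$ is not left-orderable.
\end{theorem}

\begin{proof}
Let $r=\frac uv$ be any rational slope, and suppose that $H=\pi_1(S^3_r(K))$ is left-orderable. We show that $r<c$. By (W2) and the surgery relation $\mu^u\lambda^v=1$, every arc $y$ commutes with $\ell_y$ and satisfies
\begin{equation}\label{eq:surgery}
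\ell_y^{\,v}=y^{cv-u}\quad\text{in }H.
\end{equation}
So $(x^{q+n}\ell_x)^v$ is a power of $x$. By Proposition \ref{prop:longitude} it is also a positive word in the generators $x$ and $w$ in which $w$ occurs. By Lemma \ref{lem:conjugates} we may assume, reversing the ordering if necessary, that
\begin{equation}\label{eq:positive}
\text{every conjugate of $x$ is positive in $H$.}
\end{equation}
Since $\ell_x$ is a product of $c$ conjugates of $x$, it is positive. Then \eqref{eq:surgery} gives $x^{cv-u}>1$, and so $cv-u>0$.
\end{proof}

\subsection{Torus knots, pretzel knots and knots with one twist}\label{sub:examples}
It remains to count crossings.

\begin{proof}[Proof of Theorem \ref{thm:intro-examples}]
For $T_{p,q}$ we have $c=pq-q\le pq-1$. For $T^m_{3,q}$ we have $c=2q+2m$. This is $10+2m<15+2m$ when $q=5$, and $2q+2<3q+2$ when $m=1$. In each case Theorem \ref{thm:large} applies.
\end{proof}

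The bounds in parts (2) and (3) are those stated in the November 2010 version of \cite{CW}. There they arise as the surface framing, which is recorded as $3q+2m$; its value is $3q+4m$ (compare \cite[Section 2]{CGHV}). Since $c$ is smaller than both numbers, Theorem \ref{thm:large} covers either reading.

\subsection{Surgeries down to $2g-1$}\label{sub:sharp}
The rest of the note is not needed for the results of \cite{CW}. Seifert's algorithm gives a minimal genus surface for a positive braid closure \cite{Stallings}, so $2g(K)-1=c-p$ for $K=K(p,q,n)$. To reach this bound we combine \eqref{eq:positive} with the argument of Clay, Lu and Staruch \cite[Section 3]{CLS} for diagrams with two long bridges, which we include in full.

\begin{theorem}\label{thm:sharp}
If $K=K(p,q,n)$ and $r\ge c-p$, then $\pi_1(S^3_r(K))$ is not left-orderable.
\end{theorem}

\begin{proof}
Suppose otherwise, and keep the notation of the previous proof of Theorem \ref{thm:large}. Statements \eqref{eq:surgery} and \eqref{eq:positive} were obtained there for an arbitrary slope. For $g,h\in H$ write $g\preceq h$ if every conjugate of $g^{-1}h$ is at least $1$. This is a partial order, invariant under multiplication on both sides. By \eqref{eq:positive}, deleting a letter from a product of arcs strictly decreases it in this order. By \eqref{eq:surgery}, $(\ell_y^{-1}y^p)^v=y^{u-(c-p)v}$, and the last exponent is non-negative. An element has the same sign as its $v$th power, so $\ell_y\preceq y^p$ for every arc $y$.

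Let $y$ and $z$ be the arcs passing over the crossing $\sigma_1$ in two different blocks $\delta$. For $2\le i\le p-1$, the strand leaving any block in position $i$ entered it in position $i+1$ and passed over $\sigma_i$. Tracing $y$ backwards, round the closure if necessary, we see that it also passes over one crossing of each type $\sigma_2,\dots,\sigma_{p-1}$. The same is true of $z$.

From the word $\ell_y$ delete all letters except the $p-1$ letters $y$ just found and the letter $z$ coming from its crossing $\sigma_1$. At least one letter is deleted, because $c>p$: indeed $c\ge2p-2$, and if $p=2$ then $c=q$ is odd. Hence, for some $j$,
\[
y^jzy^{p-1-j}\prec\ell_y\preceq y^p ,
\]
and so $z\prec y$. By symmetry $y\prec z$, a contradiction.
\end{proof}

Theorem \ref{thm:sharp} contains Nie's theorem on 1-bridge braids \cite{Nie20}. Such a knot is the closure of $(\sigma_1\cdots\sigma_b)(\sigma_1\cdots\sigma_{\omega-1})^t$ with $0\le b\le\omega-2$ and $t\ge1$, and it is a torus knot if $b=0$ or $t=1$. Otherwise it is the T-link $\mathrm T((b+1,1),(\omega,t))$. Birman and Kofman \cite{BK} show that $\mathrm T((r_1,s_1),(r_2,s_2))$ and $\mathrm T((s_2,r_2-r_1),(s_1+s_2,r_1))$ have the same link type. As $\varepsilon=\delta(\sigma_1\cdots\sigma_{p-2})\delta^{-1}$, this identifies the knot with $K(t+1,\,b+1,\,\omega-b-1)$.

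\end{document}
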